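\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\B{\mathcal B}
\newcommand\one{\mathbf 1}

\begin{document}
\title[Stochastic shell models: a direct proof]{Stochastic inviscid shell
models:\\ a direct proof of well-posedness\\ and anomalous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbato and Morandin proved weak well-posedness and anomalous dissipation
for a class of inviscid shell models with conservative multiplicative noise,
which contains stochastic GOY and Sabra models. We give a short proof that
uses one explicit weight, finite-dimensional It\^o calculus and Gronwall's
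lemma. The same argument yields strong solutions, pathwise uniqueness, and
exponential decay of the energy with no smallness assumption.
\end{abstract}

\maketitle

\section*{Introduction}

A shell model describes the turbulent cascade by one variable $X_n$ for each
wave number $\lambda^n$, with quadratic interactions among nearby shells.
The interactions only move energy from one shell to another. Their speed
grows with $n$, however, and so energy may reach infinity in finite time and
be lost. This is called anomalous dissipation.

\subsection*{Shell models with conservative noise}
Barbato, Flandoli and Morandin~\cite{BFM10,BFM11} perturbed the dyadic model
by a formally conservative noise, and proved uniqueness in law and anomalous
dissipation. Barbato and Morandin~\cite{BM} extended both results to a
general class containing the GOY and Sabra models.

The proof in~\cite{BM} goes through two auxiliary objects. Girsanov's
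theorem turns the model into a linear system, whose second moments give the
law of a continuous-time Markov chain. Existence comes from weak
compactness, and uniqueness from the theory of minimal transition functions
and an infinite-dimensional Yamada--Watanabe theorem. The explosion time of
the chain is estimated by comparison with a random walk. Finally, an
exponential moment bound gives Novikov's condition on $[0,\infty)$, which
brings the decay back to the original model when the initial energy is
small. Girsanov's theorem is also the basis of the uniqueness results of
Bianchi~\cite{Bianchi}, Luo and Wang~\cite{LW} and Dai, Peng and
Ouyang~\cite{DPO} for related models.

\subsection*{Main results}
The main result of~\cite{BM} (Theorems 3, 6, 7, 8 and Corollary 13 of the
arXiv version) is the following. For every initial condition $x\in l^2$
there is a global Leray solution, unique in law. If $x\neq0$, then
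$P(\|X(t)\|<\|x\|)>0$ for every $t>0$. For every $\epsilon>0$ there is $t$
with $P(\|X(t)\|<\epsilon)>0$. If $\|x\|$ is small, then $X(t)\to0$
exponentially fast, almost surely and in $L^2$.

We prove all of this for the general model
(Theorems~\ref{t:uniq}--\ref{t:instant}) and then for GOY and Sabra
(Theorem~\ref{t:appl}), using none of the tools listed above. The
conclusions come out stronger in two respects. The solution is strong and
pathwise unique, and the exponential decay holds for every $x$. To our
knowledge both facts are new; for the dyadic model, pathwise uniqueness is
listed as open by Cheskidov, Dai and Friedlander~\cite[Section~4.3]{CDF}.

\subsection*{Strategy and organization}
Section~\ref{s:model} describes the model. In Section~\ref{s:weight} we find
a weight $w_n$ of order $n\lambda^{-2n}$ such that the It\^o terms make
$F=\sum_nw_n|X_n|^2$ decrease at rate at least $\|X\|^2$. Cutting this sum
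at level $N$ costs $N$ times the energy of a few shells next to $N$. Since
$\sum1/N=\infty$, finite energy is enough to remove the cut.

For the difference of two solutions, this decrease dominates the non-linear
term in all but finitely many shells. One Gronwall estimate then gives both
uniqueness (Section~\ref{s:uniq}) and existence (Section~\ref{s:exist}). In
Section~\ref{s:diss} we apply It\^o's formula to $e^{-\beta F}$, where the
non-linear term is absorbed by completing a square. A fixed $\beta$ gives
exponential decay, and $\beta\to\infty$ gives dissipation at all positive
times. Section~\ref{s:appl} treats GOY and Sabra.

Several ingredients have a history. The operator $\Pi$ below, the Galerkin
scheme, and the restarting argument that leads to almost sure decay are
from~\cite{BFM10,BFM11,BM}. The inequality $\Pi w\leq-1$ is the classical
Lyapunov criterion for explosion; see Menshikov and Petritis~\cite{MP}.
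Weighted norms were used for uniqueness by Barbato, Morandin and
Romito~\cite{BMR} in the deterministic dyadic model, and by Bianchi and
Morandin~\cite{BiMo} in the linear stochastic one. The idea that rough
transport noise is coercive in a weak norm, and that this can absorb a
non-linearity, is that of Coghi and Maurelli~\cite{CM} for the 2D Euler
equations; see also Galeati, Grotto and Maurelli~\cite{GGM}. For those
equations, anomalous dissipation was recently proved by Galeati, Luongo and
Pappalettera~\cite{GLP}, and exponential decay for small data by Luo and
Tang~\cite{LT}. Taking an exponential to absorb a drift is the usual scale
function device for one-dimensional diffusions.

\section{The model and its requirements}\label{s:model}

The example to keep in mind is the dyadic model of~\cite{BFM10},
\[
dX_n=\lambda^{n-1}X_{n-1}(X_{n-1}dt+\circ\,dW_{n-1})
-\lambda^nX_{n+1}(X_ndt+\circ\,dW_n),
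\]
in which shells $n$ and $n+1$ exchange energy, driven by
$X_ndt+\circ\,dW_n$. The general model has finitely many types of such
exchanges.

Fix $\lambda>1$, $\sigma>0$ and $d\geq1$. Let $H=l^2(\R^d)$ have norm
$\|\cdot\|$, and for $x=(x_n)_{n\geq1}\in H$ put $x_n=0$ when $n\leq0$. Let
$J$ be a finite set. For each $j\in J$ we are given integers
$r_j,n_j\geq1$, a real number $k_j\neq0$, and bilinear maps
$B_j,\tilde B_j:\R^d\times\R^d\to\R^d$. Put
$k_{j,n}=k_j\lambda^n\one_{n\geq n_j}$. For a family
$z=(z_{j,n})_{j\in J,n\in\mathbb Z}$ of vectors of $\R^d$, let
\[
\B_n(x,z)=\sum_{j\in J}\Bigl[k_{j,n}B_j(x_{n+r_j},z_{j,n})
-k_{j,n-r_j}\tilde B_j(x_{n-r_j},z_{j,n-r_j})\Bigr].
\]
Let $W=(W_{j,n})$ be independent $d$-dimensional Brownian motions, and let
$V=(V_{j,n})$ be linear maps from $H$ to $\R^d$. The model is
\begin{equation}\label{e:strat}
dX_n=\B_n\bigl(X,V(X)dt+\sigma\circ dW\bigr),\qquad n\geq1,
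\end{equation}
with the following requirements. Here $e_1,\dots,e_d$ is the standard basis.
\begin{enumerate}[\hspace{1em}\it i.]
\item \emph{Conservativity:}
$\langle u,\tilde B_j(v,z)\rangle=\langle v,B_j(u,z)\rangle$ for all
$u,v,z\in\R^d$.
\item \emph{Normalization:}
$\sum_\alpha|B_j(v,e_\alpha)|^2=\sum_\alpha|\tilde B_j(v,e_\alpha)|^2=|v|^2$
for all $v\in\R^d$.
\item \emph{Finite range:} $V_{j,n}(x)$ depends only on the $x_m$ with $m$
within a fixed distance of $n$, and
$|V(x)|^2:=\sum_{j,n}|V_{j,n}(x)|^2\leq\kappa\|x\|^2$ for some $\kappa>0$.
\item \emph{The first shell is not frozen:} $n_j=1$ for some $j$.
\end{enumerate}

\begin{remark}\label{r:dictionary}
In~\cite{BM} the interactions form a set $I$ of cancelling pairs
$\{j,\tilde\jmath\}$ with $r_{\tilde\jmath}=-r_j$. After discarding void
interactions ($k_j=0$), that model is the case
\[
J=\{j\in I:r_j>0\},\quad \tilde B_j=B_{\tilde\jmath},\quad
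V_{j,n}(x)=x_{n+h_j},\quad n_j=\max(1,1-h_j),
\]
with $\kappa=|I|/2$; our $W_{j,n}$ is called $W_{j,n+h_j}$ there.
Requirement~\emph{ii} is the hypothesis of~\cite{BM} that all the matrices
$L_i$ are the identity, and~\emph{iv} is the assumption $\max_ih_i\geq0$.
\end{remark}

For $n,m\geq1$ and a real sequence $p$, define
\begin{gather*}
\pi_{n,m}=\sigma^2\!\!\sum_{j:\,r_j=|n-m|}\!\!k_{j,\min(n,m)}^2,
\qquad \pi_n=\sum_m\pi_{n,m},\\
(\Pi p)_n=\sum_m\pi_{n,m}(p_m-p_n).
\end{gather*}
Thus $\pi_{n,m}=\pi_{m,n}\geq0$ and $\pi_n=O(\lambda^{2n})$. The part of
$dX_{n+r_j}$ driven by $W_{j,n}$ is
$-\sigma k_{j,n}\tilde B_j(X_n,dW_{j,n})$, and \emph{i}, \emph{ii} give
$\sum_\alpha B_j(\tilde B_j(v,e_\alpha),e_\alpha)=v$. The same holds with
the roles of the two shells exchanged. Hence the It\^o form
of~\eqref{e:strat} is
\begin{equation}\label{e:ito}
dX_n=\B_n\bigl(X,V(X)dt+\sigma dW\bigr)-\tfrac12\pi_nX_ndt,\qquad n\geq1.
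\end{equation}
We fix an integer $\ell\geq\max_jr_j$ such that $V_{j,n}(x)$ and
$V_{j,n-r_j}(x)$, and hence the $n$-th equation, involve only the shells $m$
with $|m-n|\leq\ell$. As in~\cite{BM}, solutions are defined through the
It\^o form.

\begin{definition}
Let $W$ be a family of Brownian motions as above, with respect to a
filtration $(\mathcal F_t)$. A \emph{solution} is an adapted $H$-valued
process $X$ with continuous components which satisfies~\eqref{e:ito} and is
bounded by a constant $R$, meaning that $\sup_t\|X(t)\|\leq R$ a.s. It is a
\emph{Leray solution} if $X(0)=x$ is deterministic and one can take
$R=\|x\|$.
\end{definition}

The letter $C$ denotes constants that depend only on the model and on $R$.

\section{Energy balance and a weight}\label{s:weight}

Suppose that, for some $n$, a process $Y=(Y_m)$ satisfies
\[
dY_n=f_ndt+\sigma\B_n(Y,dW)-\tfrac12\pi_nY_ndt.
\]
By~\emph{ii} and the independence of the Brownian motions, the quadratic
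variation of $Y_n$ has density $\sum_m\pi_{n,m}|Y_m|^2$. Writing $|Y|^2$ for
the sequence $(|Y_m|^2)_m$, we get
\begin{equation}\label{e:balance}
d|Y_n|^2=2\bigl\langle Y_n,f_ndt+\sigma\B_n(Y,dW)\bigr\rangle
+(\Pi|Y|^2)_ndt.
\end{equation}
We shall sum this identity against the following weight.

\begin{lemma}\label{l:weight}
There is a sequence $w$ such that $0<w_n\leq Cn\lambda^{-2n}$ and
$(\Pi w)_n\leq-1$ for all $n\geq1$. The number $\mu:=\sigma^2\max_nw_n$
depends only on $\lambda$ and on the $k_j,r_j,n_j$.
\end{lemma}

\begin{proof}
Let $q_n=(n+\theta)\lambda^{-2n}$. The flux
\[
\phi_j(n):=k_j^2\lambda^{2n}(q_n-q_{n+r_j})
=k_j^2\bigl[(1-\lambda^{-2r_j})(n+\theta)-r_j\lambda^{-2r_j}\bigr]
\]
is an increasing affine function of $n$. Fix $\theta\geq0$ so large that
$\phi_j(1-r_j)\geq0$ for all $j$. Then, for $n\geq1$,
\begin{align*}
-\sigma^{-2}(\Pi q)_n
&=\sum_j\bigl[\phi_j(n)\one_{n\geq n_j}
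-\phi_j(n-r_j)\one_{n-r_j\geq n_j}\bigr]\\
&\geq\sum_{j:\,n_j\leq n}\bigl[\phi_j(n)-\phi_j(n-r_j)\bigr]
\geq\sum_{j:\,n_j=1}k_j^2r_j(1-\lambda^{-2r_j})=:c_0.
\end{align*}
By~\emph{iv} we have $c_0>0$, and we take $w=q/(c_0\sigma^2)$.
\end{proof}

For a non-negative sequence $p$, let
$\partial_Np=\sum_{N<m\leq N+\ell}p_m$. Clearly
\begin{equation}\label{e:summable}
\sum_{N\geq1}\partial_Np\leq\ell\sum_mp_m.
\end{equation}
If $0\leq v_n\leq w_n$ for all $n$, then the symmetry of $\pi_{n,m}$ and the
bound $\pi_{n,m}w_n\leq Cn$ give the summation by parts formula
\begin{equation}\label{e:parts}
\sum_{n\leq N}\bigl[v_n(\Pi p)_n-p_n(\Pi v)_n\bigr]
=\sum_{n\leq N<m}\pi_{n,m}(v_np_m-p_nv_m)\leq CN\partial_Np.
\end{equation}

\section{Comparison estimate and uniqueness}\label{s:uniq}

Two bounded processes which satisfy many of the equations must be close.

\begin{proposition}\label{p:compare}
Let $X,X'$ be adapted processes with continuous components, bounded by $R$.
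Suppose that for every $n\leq M$ they satisfy the $n$-th equation
of~\eqref{e:ito}, with the same $W$, and that $X_n(0)=X_n'(0)$. Then, for
$n\leq M$,
\[
w_n\E|X_n(t)-X_n'(t)|^2\leq Cte^{Ct}\Bigl(\sum_{N=n}^M\frac1N\Bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
For $n\leq M$, identity~\eqref{e:balance} applies to $Y=X-X'$ with
\[
f_n=\B_n(Y,V(X))+\B_n(X',V(Y)),\qquad
|f_n|\leq C\lambda^n\sum_{|m-n|\leq\ell}|Y_m|.
\]
The stochastic integrals have bounded integrands, so $p_n=\E|Y_n|^2$
satisfies
\[
p_n'\leq(\Pi p)_n+C\lambda^n\sum_{|m-n|\leq\ell}p_m.
\]
For $N\leq M$ let $S_N=\sum_{m\leq N}w_mp_m$. By Lemma~\ref{l:weight}
and~\eqref{e:parts},
\[
S_N'\leq\sum_{m\leq N}(Cm\lambda^{-m}-1)p_m+CN\partial_Np.
\]
The coefficient $Cm\lambda^{-m}-1$ is positive for only finitely many $m$,
so it is at most a constant times $w_m$. Hence
$S_N'\leq CS_N+CN\partial_Np$. As $S_N(0)=0$, Gronwall's lemma gives, for
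$n\leq N\leq M$,
\[
\frac{w_np_n(t)}N\leq\frac{S_N(t)}N\leq Ce^{Ct}\int_0^t\partial_Np(s)\,ds.
\]
Sum over $N$, and use~\eqref{e:summable} with $\sum_mp_m\leq4R^2$.
\end{proof}

Given a bounded $\mathcal F_0$-measurable initial condition $\chi$, the
Galerkin approximation $X^M$ is defined by the first $M$ equations
of~\eqref{e:ito}, with $X^M_n(0)=\chi_n$ for $n\leq M$ and $X^M_n\equiv0$
for $n>M$. This is a finite-dimensional equation with polynomial
coefficients. By~\emph{i} we have $\sum_n\langle x_n,\B_n(x,z)\rangle=0$ for
finitely supported $x$, so~\eqref{e:balance} yields
\begin{equation}\label{e:galerkin}
d\|X^M\|^2=\sum_{n\leq M}(\Pi|X^M|^2)_ndt
=-\sum_{n\leq M<m}\pi_{n,m}|X^M_n|^2dt\leq0.
\end{equation}
Thus $X^M$ stays in a ball, where the coefficients are Lipschitz. It is
therefore a global strong solution, and its law is determined by that of
$\chi$.

\begin{theorem}\label{t:uniq}
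Solutions of~\eqref{e:ito}, on $[0,T]$ or on $[0,\infty)$, are pathwise
unique and unique in law. Moreover, every solution satisfies, for each $s$,
\begin{equation}\label{e:monotone}
\sup_{t\geq s}\|X(t)\|\leq\|X(s)\|\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ be a solution, and construct $X^M$ from $X(0)$ and the same $W$. By
Proposition~\ref{p:compare}, $X_n^M(t)\to X_n(t)$ in $L^2(\Omega)$ for all
$n$ and $t$. This proves both kinds of uniqueness.
By~\eqref{e:galerkin} it also gives
$\sum_{n\leq N}|X_n(t)|^2\leq\|X(0)\|^2$ a.s., and by continuity this holds
simultaneously for all $t$ and $N$. This is~\eqref{e:monotone} for $s=0$.
For general $s$, apply it to the solution $X(s+\cdot)$.
\end{proof}

\section{Existence of solutions}\label{s:exist}

The same estimate shows that the Galerkin approximations converge.

\begin{theorem}\label{t:exist}
For every $x\in H$ and every $W$ there is a Leray solution on $[0,\infty)$
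starting from $x$ and adapted to the completed filtration of $W$.
\end{theorem}

\begin{proof}
Fix $n$ and $T$, and let $M'\geq M\geq n+\ell$. The coefficients of the
$n$-th equation are Lipschitz on the ball of radius $\|x\|$, so by Doob's
inequality
\[
\E\sup_{t\leq T}|X_n^M-X_n^{M'}|^2
\leq C_{n,T}\sum_{|m-n|\leq\ell}\int_0^T\E|X_m^M-X_m^{M'}|^2dt.
\]
By Proposition~\ref{p:compare}, the right side tends to zero as
$M\to\infty$, uniformly in $M'$. Hence $X_n^M$ converges in
$L^2(\Omega;C([0,T];\R^d))$, for every $T$, to a continuous adapted process
$X_n$. The bound $\sup_t\|X(t)\|\leq\|x\|$ follows from Fatou's lemma, and
each equation passes to the limit by the same Lipschitz property.
\end{proof}

\begin{remark}
Weak existence alone is obtained in~\cite{BM} without
requirement~\emph{ii}. We do not need this, but it follows from the same
approximations. Without~\emph{ii}, and with the corresponding It\^o
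correction, \eqref{e:galerkin} becomes
\[
d\|X^M\|^2=-\sigma^2\sum_{j,\alpha}\;\sum_{M-r_j<n\leq M}
k_{j,n}^2|\tilde B_j(X_n^M,e_\alpha)|^2dt\leq0.
\]
The coefficients of each equation are then bounded uniformly in $M$. By
Kolmogorov's criterion, the laws of $(X^M,W)$ are tight on a countable
product of copies of $C([0,\infty);\R^d)$. If continuous adapted integrands
converge in law jointly with the driving Brownian motions, then the It\^o
integrals converge jointly with them~\cite[Theorem~2.2]{KP}. So every limit
point is a Leray solution.
\end{remark}

\section{Anomalous dissipation}\label{s:diss}

In this section $X$ is a solution on $[0,\infty)$ bounded by $R>0$. Fix
$T\in(0,\infty]$ and, for finite $t\leq T$, let
\[
v_n(t)=\min(w_n,T-t),\qquad F(t)=\sum_nv_n(t)|X_n(t)|^2.
\]
The series converges uniformly because $w_n\to0$, so $F$ is bounded and
continuous. We shall take $T=\infty$, that is $v=w$, for the decay at large
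times, and $T<\infty$ for the dissipation at small times.

\begin{proposition}\label{p:exp}
Let $\beta_0=\kappa/(2\sigma^2)$. For every $\beta>0$, in the sense of
distributions on $(0,T)$,
\[
\frac d{dt}\E e^{-\beta F}
\geq(\beta-\beta_0)\,\E\bigl[e^{-\beta F}\|X\|^2\bigr].
\]
\end{proposition}

\begin{proof}
If $w_n<T-t$, then $v_n'=0$ and $(\Pi v)_n\leq(\Pi w)_n\leq-1$. If
$w_n>T-t$, then $v_n'=-1$, and $(\Pi v)_n\leq0$ because $v_n=\max_mv_m$. So
$v_n'+(\Pi v)_n\leq-1$ for almost every $t$.

Let $F_N=\sum_{n\leq N}v_n|X_n|^2$. By~\eqref{e:balance},
\[
dF_N=A_Ndt+\langle g,V(X)dt+\sigma dW\rangle.
\]
Here $g=(g_{j,n})$ is the bounded, finitely supported family defined by
$\langle g,z\rangle=2\sum_{n\leq N}v_n\langle X_n,\B_n(X,z)\rangle$, and,
by~\eqref{e:parts},
\[
A_N=\sum_{n\leq N}\bigl[v_n'|X_n|^2+v_n(\Pi|X|^2)_n\bigr]
\leq-\sum_{n\leq N}|X_n|^2+CN\partial_N|X|^2.
\]
The drift of $e^{-\beta F_N}$ equals $e^{-\beta F_N}$ times
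\[
-\beta A_N-\beta\langle g,V(X)\rangle+\frac{\beta^2\sigma^2}2|g|^2
\geq-\beta A_N-\frac{|V(X)|^2}{2\sigma^2}
\geq-\beta A_N-\beta_0\|X\|^2.
\]
Hence, for $0\leq s<t<T$,
\[
\E e^{-\beta F_N(t)}-\E e^{-\beta F_N(s)}
\geq\E\int_s^te^{-\beta F_N}
\Bigl(\beta\sum_{n\leq N}|X_n|^2-\beta_0\|X\|^2\Bigr)d\tau
-C\beta N\epsilon_N,
\]
where $\epsilon_N=\E\int_s^t\partial_N|X|^2d\tau$. By~\eqref{e:summable} we
have $\sum_N\epsilon_N<\infty$, so $N\epsilon_N\to0$ along a subsequence.
Dominated convergence along this subsequence gives the claim, integrated
over the arbitrary interval $[s,t]$.
\end{proof}

\begin{theorem}\label{t:decay}
Let $\rho=\sqrt{\kappa\mu/2}\,R/\sigma^2$ and
$\gamma=\gamma(R)=\frac{\sigma^2}\mu e^{-2\rho-\rho^2}$. Then
\begin{gather}
\E\|X(t)\|^2\leq R^2e^{1-\gamma t}\qquad\text{for all }t\geq0,
\label{e:mean}\\
\limsup_{t\to\infty}\frac1t\log\|X(t)\|^2\leq-\frac{\sigma^2}\mu
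\qquad\text{a.s.}\label{e:as}
\end{gather}
\end{theorem}

\begin{proof}
Take $T=\infty$ and $\beta=\beta_0(1+1/\rho)$. Let
$\bar w=\max_nw_n=\mu/\sigma^2$, so that $\rho^2=\beta_0\bar wR^2$. Then
\[
\beta F\leq\beta\bar w\|X\|^2\leq\rho+\rho^2,\qquad
\frac{\beta-\beta_0}\beta=\frac1{1+\rho}\geq e^{-\rho}.
\]
Put $\mathcal E=\E\|X\|^2$ and $y=(1-\E e^{-\beta F})/(\beta\bar w)$. We
have $0\leq y\leq\mathcal E$, and Proposition~\ref{p:exp} gives
\[
y'\leq-\gamma\mathcal E\leq-\gamma y.
\]
Since $\mathcal E$ is non-increasing by~\eqref{e:monotone},
\[
\mathcal E(t+1/\gamma)\leq\gamma\int_t^{t+1/\gamma}\mathcal E(s)\,ds
\leq y(t)\leq R^2e^{-\gamma t}.
\]
This proves~\eqref{e:mean}, which is trivial for $t\leq1/\gamma$.

By~\eqref{e:mean}, the series $\sum_{k\geq0}e^{\gamma'k}\|X(k)\|^2$ has
finite mean for every $\gamma'<\gamma$. Together with~\eqref{e:monotone} at
integer times, this shows that the upper limit in~\eqref{e:as} is a.s.\ at
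most $-\gamma(R)$. In particular, given $\epsilon>0$, the events
$\Omega_k=\{\|X(k)\|\leq\epsilon\}$ cover $\Omega$ up to a null set. Each
$\one_{\Omega_k}X(k+\cdot)$ is a solution bounded by $\epsilon$, so the
upper limit is a.s.\ at most $-\gamma(\epsilon)$. Let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{t:instant}
If $X(0)=x\neq0$, then $P(\|X(T)\|<\|x\|)>0$ for every $0<T<\infty$.
\end{theorem}

\begin{proof}
Suppose not. By~\eqref{e:monotone}, $\|X(t)\|=R:=\|x\|$ a.s.\ for every
$t\leq T$. By Proposition~\ref{p:exp}, the function
$e^{(\beta-\beta_0)R^2(T-t)}\,\E e^{-\beta F(t)}$ is then non-decreasing on
$[0,T]$. Its value at $T$ is $1$. Since
$R^2(T-t)-F(t)=\sum_n(T-t-w_n)^+|X_n(t)|^2$, we obtain
\[
\E\exp\Bigl\{\beta\sum_n(T-t-w_n)^+|X_n(t)|^2\Bigr\}\leq e^{\beta_0R^2T}.
\]
Letting $\beta\to\infty$ shows that the sum is a.s.\ zero. So $X_n$ vanishes
on $[0,T/2]$ a.s.\ whenever $w_n<T/2$, which is the case for all large $n$.

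As $x\neq0$, there is a largest $n$ for which $X_n$ does not a.s.\ vanish on
$[0,T/2]$. By~\emph{iv} there is $m>n$ with $\pi_{m,n}>0$. Since $X_m$
vanishes, its balance~\eqref{e:balance} reduces to
\[
0=\int_0^{T/2}(\Pi|X|^2)_mdt\geq\pi_{m,n}\int_0^{T/2}|X_n|^2dt
\qquad\text{a.s.},
\]
a contradiction.
\end{proof}

This completes the proof for the general model. The next remark only
compares its output with the finer statements of~\cite[Theorem~6]{BM}.

\begin{remark}
In the setting of Remark~\ref{r:dictionary} we have
$\rho=\sqrt{\mu|I|}\,\|x\|/(2\sigma^2)$, as in~\cite{BM}. The rates proved
there, for $\rho<1$, are $\sigma^2/\mu$ almost surely and
$(1-\rho)^2\sigma^2/\mu$ in mean. Theorem~\ref{t:decay} contains them,
because $e^{-2\rho-\rho^2}\geq(1-\rho)^2$ for $\rho<1$.

Nothing is lost in the value of $\mu$ either. In~\cite{BM} it is
$\sigma^2\sum_mG(m,m)$, where $G(n,m)$ is the mean time spent at $m$ by the
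minimal chain with rates $\pi$ started at $n$. The mean explosion time
$w_n^*=\sum_mG(n,m)$ is the increasing limit of the iteration
$p\mapsto\bigl((1+\sum_m\pi_{n,m}p_m)/\pi_n\bigr)_n$ started at zero. Hence
$0<w^*\leq w$ and $\Pi w^*=-1$, so $w^*$ may replace $w$ everywhere. Since
$G(n,m)\leq G(m,m)$, the resulting $\mu$ is at most that of~\cite{BM}.

Finally, let $Q$ be the Girsanov measure of~\cite{BM}, under which $X$ is a
solution with $V=0$. The densities $dQ/dP$ and $dP/dQ$ on $\mathcal F_t$ are
stochastic exponentials, under $P$ and $Q$ respectively, of martingales with
bracket at most $2\beta_0\int_0^t\|X\|^2ds$. By Theorem~\ref{t:decay} this
stays finite as $t\to\infty$ under both measures. So both densities have
positive limits, and $P$ and $Q$ are equivalent on
$\bigvee_t\mathcal F_t$ for every $x$.
\end{remark}

\section{Applications}\label{s:appl}

Let $a,b,c$ be real with $a+b+c=0$, and let
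$\sigma_0,\sigma_1,\sigma_2>0$. Put $\lambda_n=\lambda^n\one_{n\geq1}$. The
unknowns $u_n$ are complex, with $u_n=0$ for $n\leq0$, and a star denotes
conjugation. The stochastic GOY model of~\cite{BM} is
\begin{multline}\label{e:goy}
du_n=i\bigl(a\lambda_nu_{n+1}^*u_{n+2}^*+b\lambda_{n-1}u_{n-1}^*u_{n+1}^*
+c\lambda_{n-2}u_{n-1}^*u_{n-2}^*\bigr)dt\\
+i\sigma_0\lambda_nu_{n+1}^*\circ d\zeta_n
-i\sigma_0\lambda_{n-1}u_{n-1}^*\circ d\zeta_{n-1},
\end{multline}
and the stochastic Sabra model is
\begin{multline}\label{e:sabra}
du_n=i\bigl(a\lambda_nu_{n+1}^*u_{n+2}+b\lambda_{n-1}u_{n-1}^*u_{n+1}
-c\lambda_{n-2}u_{n-1}u_{n-2}\bigr)dt\\
+i\sigma_1\lambda_nu_{n+1}^*\circ d\zeta_n
-i\sigma_1\lambda_{n-1}u_{n-1}^*\circ d\zeta_{n-1}\\
+(i\sigma_2\lambda_nu_{n+1}^*\circ d\zeta_n')^*
-i\sigma_2\lambda_{n-1}u_{n-1}\circ d\zeta_{n-1}'.
\end{multline}
Here $\zeta_n,\zeta_n'$ are independent complex Brownian motions. We
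normalize them by $\E|\zeta_n(t)|^2=\E|\zeta'_n(t)|^2=t$, which gives the
It\^o corrections written in~\cite{BM}; another normalization only rescales
the $\sigma_j$. The relation $\sigma_1/\sigma_2=\lambda a/c$ imposed there
is not needed.

\begin{theorem}\label{t:appl}
For every $u^0\in l^2(\mathbb C)$, each of the systems~\eqref{e:goy}
and~\eqref{e:sabra} has a global strong Leray solution, which is pathwise
unique and unique in law. If $u^0\neq0$, then
\[
P(\|u(t)\|<\|u^0\|)>0\qquad\text{for all }t>0.
\]
As $t\to\infty$, $u(t)$ tends to zero at least exponentially fast, almost
surely and in $L^2(\Omega;l^2(\mathbb C))$. In particular,
$P(\|u(t)\|<\epsilon)\to1$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Identify $\mathbb C$ with $\R^2$, so that
$\langle u,v\rangle=\operatorname{Re}(u^*v)$. Take $J=\{0\}$ for GOY and
$J=\{1,2\}$ for Sabra. Let $\sigma=1$, $r_j=n_j=1$, $k_j=\sigma_j$ and
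\[
\renewcommand\arraystretch{1.25}
\begin{array}{c|cccc}
j&\sqrt2\,B_j(v,z)&\sqrt2\,\tilde B_j(v,z)&\sigma_jV_{j,n}(u)/\sqrt2
&W_{j,n}/\sqrt2\\ \hline
0&iv^*z&iv^*z&au_{n+2}^*-\lambda^{-1}cu_{n-1}^*&\zeta_n\\
1&iv^*z&iv^*z&au_{n+2}&\zeta_n\\
2&-ivz^*&ivz&\lambda^{-1}cu_{n-1}&\zeta_n'
\end{array}
\]
Requirement~\emph{i} holds because $\operatorname{Re}(iu^*v^*z)$ is
symmetric in $u,v$, and because
$\operatorname{Re}(iu^*vz)=\operatorname{Re}(-iv^*uz^*)$.
Requirement~\emph{ii} holds because
$|B_j(v,z)|^2=|\tilde B_j(v,z)|^2=|v|^2|z|^2/2$. Requirements~\emph{iii}
and~\emph{iv} are clear. Substituting in~\eqref{e:strat} and using $b=-a-c$
gives~\eqref{e:goy} and~\eqref{e:sabra}. Now apply
Theorems~\ref{t:uniq}--\ref{t:instant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM10}
D.~Barbato, F.~Flandoli and F.~Morandin.
Uniqueness for a stochastic inviscid dyadic model.
\emph{Proc. Amer. Math. Soc.}, 138(7):2607--2617, 2010.

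\bibitem{BFM11}
D.~Barbato, F.~Flandoli and F.~Morandin.
Anomalous dissipation in a stochastic inviscid dyadic model.
\emph{Ann. Appl. Probab.}, 21(6):2424--2446, 2011.

\bibitem{BM}
D.~Barbato and F.~Morandin.
Stochastic inviscid shell models: well-posedness and anomalous dissipation.
\emph{Nonlinearity}, 26, 2013. arXiv:1211.2910.

\bibitem{BMR}
D.~Barbato, F.~Morandin and M.~Romito.
Smooth solutions for the dyadic model.
\emph{Nonlinearity}, 24(11):3083, 2011.

\bibitem{Bianchi}
L.~A. Bianchi.
Uniqueness for an inviscid stochastic dyadic model on a tree.
\emph{Electron. Commun. Probab.}, 18(8):1--12, 2013.

\bibitem{BiMo}
L.~A. Bianchi and F.~Morandin.
Linear stochastic dyadic model.
arXiv:2010.14341.

\bibitem{CDF}
A.~Cheskidov, M.~Dai and S.~Friedlander.
Dyadic models for fluid equations: a survey.
\emph{J. Math. Fluid Mech.}, 25:62, 2023. arXiv:2209.10203.

\bibitem{CM}
M.~Coghi and M.~Maurelli.
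Existence and uniqueness by Kraichnan noise for 2D Euler equations with
unbounded vorticity.
arXiv:2308.03216.

\bibitem{DPO}
M.~Dai, Q.~Peng and C.~Ouyang.
Uniqueness for a stochastic ideal dyadic MHD model.
arXiv:2306.10909.

\bibitem{GGM}
L.~Galeati, F.~Grotto and M.~Maurelli.
Anomalous regularization in Kraichnan's passive scalar model.
arXiv:2407.16668.

\bibitem{GLP}
L.~Galeati, E.~Luongo and U.~Pappalettera.
Anomalous properties of 2D active scalars perturbed by rough transport
noise.
arXiv:2609.25897.

\bibitem{KP}
T.~G. Kurtz and P.~Protter.
Weak limit theorems for stochastic integrals and stochastic differential
equations.
\emph{Ann. Probab.}, 19(3):1035--1070, 1991.

\bibitem{LT}
D.~Luo and B.~Tang.
Anomalous regularity and scaling limit by rough transport noise for
stochastic 2D fluid models on the torus.
arXiv:2611.12003.

\bibitem{LW}
D.~Luo and D.~Wang.
Well posedness and limit theorems for a class of stochastic dyadic models.
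arXiv:2207.09631.

\bibitem{MP}
M.~Menshikov and D.~Petritis.
Explosion, implosion, and moments of passage times for continuous-time
Markov chains: a semimartingale approach.
\emph{Stochastic Process. Appl.}, 124(7):2388--2414, 2014.

\end{thebibliography}

\end{document}
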